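# Exact location and order of a bulk wetting transition on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interface between opposite ordered phases of the square lattice Ashkin–Teller model, without taking the scaling limit and without using integrability of the interacting model. We prove that it undergoes a wetting transition exactly where the four-spin coupling $J_4$ changes sign. For $J_4>0$ the interface is not wet anywhere in the ordered phase, while for $J_4\le 0$ Antonov's rule holds in an explicit region. At every temperature below the Ising critical point the transition is of second order, and we obtain the amplitude of the singularity in closed form. Near criticality this amplitude reduces to the field theoretical prediction.

## 1. Introduction

When three phases coexist, the interface between two of them may split and let in a layer of the third. Its tension is then the sum of the tensions of two interfaces, a relation known as Antonov's rule. A smaller tension signals that the two interfaces are bound. The passage between these regimes is a bulk, or interfacial, wetting transition.

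For wetting of a wall, the planar Ising model provides an exact lattice solution [1]. Bulk wetting needs more than two phases and is harder. Delfino and Squarcini [2] treated it within field theory. Their example of a transition is the Ashkin–Teller model,

$$\mathcal H=-\sum_{\langle ij\rangle}\big[J(\sigma_{1,i}\sigma_{1,j}+\sigma_{2,i}\sigma_{2,j})+J_4\,\sigma_{1,i}\sigma_{1,j}\sigma_{2,i}\sigma_{2,j}\big],\qquad J>0, \tag{1}$$

with ordered phases $++$, $+-$, $-+$, $--$. They located the transition at $J_4=0$ using the sine-Gordon spectrum. That argument concerns the scaling limit and assumes its field theoretical description.

Rigorous lattice results have mostly concerned the Potts model at its first order point. They include inequalities among tensions [3], Antonov's rule at large $q$ [4], and the recent proof by Dober, Glazman and Ott [5] that for all $q>4$ the disordered layer is bounded by two non-intersecting Brownian bridges. In that setting the interface is always wet, so no wetting transition takes place.

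In this paper we establish the transition for the lattice model (1). We work on the low temperature side of the self-dual line,

$$\sinh 2J>e^{-2J_4}, \tag{2}$$

which for $J_4\ge0$ contains the whole ordered phase [6]. Let $\Sigma_1$ be the tension between $++$ and $-+$, and $\Sigma_{12}$ that between $++$ and $--$, for interfaces along a lattice axis. Let $J_c=\frac12\ln(1+\sqrt2)$. We prove three statements. First,

$$\Sigma_{12}<2\Sigma_1\qquad\text{for all } J_4>0. \tag{3}$$

Second,

$$\Sigma_{12}=2\Sigma_1>0\qquad\text{for } J_4\le 0,\quad J+J_4>J_c, \tag{4}$$

and more generally for all $J_4\le0$ at which the dual magnetization decays exponentially, in the sense of (11) below. Third, for every $J>J_c$ and $J_4\to0^+$,

$$2\Sigma_1-\Sigma_{12}=4\,(\cosh 2J-\coth 2J)\,\coth^4(2J)\;J_4^2+O(J_4^3). \tag{5}$$

Hence the transition line is not displaced at any distance from criticality, and the transition is of second order all along it. To our knowledge none of this was known beyond the scaling limit. By duality, (3) places the mass of the product spin strictly below the two-particle threshold. The rigorous bound state results of this kind that we know require weak coupling [7] or high temperature [8], whereas (3) has no small parameter.

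The plan is the following. Section 2 recalls the dual description of the interfaces. Sections 3, 4 and 5 prove (4), (3) and (5), respectively. Section 6 contains final remarks, and two technical estimates are proved in the appendix. Throughout, $c$ and $C$ are positive constants depending only on the couplings.

## 2. Duality and single interfaces

Place the spins on the rows $y=1,\dots,R$. On the rows $0$ and $R+1$, fix them to $++$ for $x\le0$ and to a phase $\alpha$ for $x>0$. Let $Z_\alpha$ be the partition function. Sending the horizontal size to infinity first, we define

$$\Sigma_1=-\lim_{R\to\infty}\frac1R\ln\frac{Z_{-+}}{Z_{++}},\qquad \Sigma_{12}=-\lim_{R\to\infty}\frac1R\ln\frac{Z_{--}}{Z_{++}}. \tag{6}$$

An edge carrying one domain wall has weight $a=e^{-2J-2J_4}$, and an edge carrying both has weight $b=e^{-4J}$. Condition (2) reads $2a+b<1$. The walls are the high temperature graphs of dual spins $\mu,\mu'$ with bond weight

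$$1+a(s+s')+b\,ss'\ \propto\ e^{K(s+s')+Vss'},\qquad s=\mu_i\mu_j,\quad s'=\mu'_i\mu'_j, \tag{7}$$

$$e^{4K}=\frac{1+2a+b}{1-2a+b},\qquad e^{4V}=1+\frac{4(b-a^2)}{(1-b)^2}. \tag{8}$$

Thus $V$ has the sign of $J_4$, and $V\ge K$ exactly when $J_4\ge J$. With $\rho=\mu\mu'$ and $r=(0,R)$,

$$Z_{-+}/Z_{++}=\langle\mu_0\mu_r\rangle_R,\qquad Z_{--}/Z_{++}=\langle\rho_0\rho_r\rangle_R, \tag{9}$$

where the averages are on the strip $\mathbb Z\times\{0,\dots,R\}$ with free boundaries. For $J_4\ge0$ the Griffiths inequalities make (9) supermultiplicative in $R$, so the limits (6) exist.

For $J_4<J$ we use the random cluster representation [9]. It is a measure on pairs of edge configurations,

$$\phi(\omega,\omega')\propto 2^{k(\omega)+k(\omega')}\prod_e\pi_{\omega_e\omega'_e},\qquad \pi=\begin{pmatrix}1-2a+b&2(a-b)\\2(a-b)&4b\end{pmatrix}, \tag{10}$$

where $k$ counts clusters. The correlation $\langle\mu_i\mu_j\rangle$ is the probability that $i\leftrightarrow j$ in $\omega$. The correlation $\langle\rho_i\rho_j\rangle$ is the probability that $i\leftrightarrow j$ in both layers. Unless stated otherwise, connections refer to $\omega$.

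All entries of $\pi$ are positive, so prescribing $n$ edges costs at most a factor $e^{-Cn}$ (finite energy). Moreover $\det\pi=4(b-a^2)$ has the sign of $J_4$. The FKG lattice condition therefore holds for $(\omega,\omega')$ if $J_4\ge0$. If $J_4\le0$ it holds for $(\omega,1-\omega')$, an ordering used in [10].

Let $\Lambda_n=[-n,n]^2$, and let $M_n$ be the largest probability of $0\leftrightarrow\partial\Lambda_n$ over random cluster boundary conditions on $\Lambda_n$. It equals $\langle\mu_0\rangle$ with $\mu=+$ on the boundary, and with $\mu'=+$ there if $J_4\ge0$ or $\mu'$ free if $J_4<0$. We need

$$M_n\le Ce^{-cn}. \tag{11}$$

For $J_4>0$ this holds throughout (2). Indeed, the dual point lies on the high temperature side of the self-dual line. There the spin is disordered by Theorems 1 and 3 of [6], and (11) is the sharpness theorem of [11], extended to this model in Appendix A of [6].

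For $J_4\le0$, sum (7) over $\mu'$. The result is a positive mixture of Ising ferromagnets whose couplings have hyperbolic tangent $a$ or $b/a\le a$. By the Griffiths inequalities, (11) holds if $a<\sqrt2-1$, that is, if $J+J_4>J_c$.

We show in the appendix that (11) implies a unique infinite volume measure $\phi$, which is ratio mixing. Precisely, if an event $\mathcal E$ depends on a set $E$ of edges, and $\mathcal F$ is an event or a boundary condition at distance at least $L$ from $E$, then

$$\big|\phi(\mathcal E\,|\,\mathcal F)/\phi(\mathcal E)-1\big|\le C|E|e^{-cL} \tag{12}$$

whenever the right side is less than one. At a scale $n$ we always take $L=\lceil\ln^2n\rceil$. Sets of polynomial size at distance $L$ are then independent up to a factor $1+o(1)$.

By FKG, $G(z)=\phi(0\leftrightarrow z)$ is supermultiplicative. Hence $\tau(z)=-\lim_k k^{-1}\ln G(kz)$ defines a norm with the symmetries of the lattice. With $m=\tau(0,1)>0$,

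$$G(z)\le e^{-\tau(z)}\le e^{-m\|z\|_\infty},\qquad \theta_n\equiv\phi(0\leftrightarrow\partial\Lambda_n)\le 8n\,e^{-mn}. \tag{13}$$

Now let $\mathcal C$ be an increasing event of $\omega$ which depends on finitely many edges and implies $0\leftrightarrow(0,l)$. Let $\mathcal C'$ be the same event for $\omega'$. Chain translates of $\mathcal C$ across the strip, stopping at distance $L=\lceil\ln^2R\rceil$ from its edges. Then join the ends to $0$ and $r$ by finite energy. FKG and (12) give the first of the bounds

$$\frac{Z_{-+}}{Z_{++}}\ge e^{-CL}\phi(\mathcal C)^{R/l},\qquad \frac{Z_{--}}{Z_{++}}\ge e^{-CL}\phi(\mathcal C)^{2R/l},\qquad \frac{Z_{--}}{Z_{++}}\ge e^{-CL}\phi(\mathcal C\cap\mathcal C')^{R/l}, \tag{14}$$

with $C$ depending on $\mathcal C$. The second follows from two chains, one in each layer, at distance $L$ from each other. The third holds for $J_4\ge0$, by chaining $\mathcal C\cap\mathcal C'$.

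Taking for $\mathcal C$ the connection inside a large box, with $l$ large, we can make $-l^{-1}\ln\phi(\mathcal C)$ arbitrarily close to $m$. The upper limits in (6) are therefore at most $m$ and $2m$. For $0\le J_4<J$ we also have $\langle\mu_0\mu_r\rangle_R\le G(r)$, so that $\Sigma_1=m$.

## 3. Double interfaces and the wetting regime

Let $J_4\le0$ and assume (11). The strip can no longer be compared with the plane by monotonicity, so we first check that its edges do not lower the tension.

Consider a block of the strip of width $6L$, and condition on everything outside it. By (11), with probability at least $1/2$ no point of its vertical midline farther than $2L$ from the edges of the strip is connected to distance $L$. Closing all edges of $\omega$ within distance $3L$ of the two ends of the midline costs a further factor $e^{-CL^2}$. The block is then not crossed horizontally. It follows that the cluster of $0$ stays within $|x|\le N=R^3e^{CL^2}$, except with probability $O(e^{-R^2})$.

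A path from $0$ to $r$ contains a piece which starts at height $L$, stays between heights $L$ and $R-L$, and reaches distance $R-2L$ from its starting point. Summing over this point and using (12),

$$Z_{-+}/Z_{++}\le CN\theta_{R-2L}+Ce^{-R^2}=e^{-mR+o(R)}.$$

Together with (14) this gives $\Sigma_1=m$.

For the ordering appropriate to $J_4\le0$, connection in $\omega$ is increasing and connection in $\omega'$ is decreasing. Hence FKG gives

$$Z_{--}/Z_{++}\le (Z_{-+}/Z_{++})^2. \tag{15}$$

With the second bound in (14) we obtain $\Sigma_{12}=2m$, which proves (4).

## 4. Bound interfaces and the non-wetting regime

The case $J_4\ge J$ is simple. Given $\mu'$, the spin $\rho$ is an Ising ferromagnet with couplings $V+Ks'\ge0$. Therefore

$$\langle\rho_0\rho_r\rangle_R-\langle\mu_0\mu_r\rangle_R=\langle\rho_0\rho_r(1-\mu'_0\mu'_r)\rangle_R\ge0 .$$

So $\Sigma_{12}\le\Sigma_1$, while $\Sigma_1>0$ by the exponential decay proved in [6].

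From now on $0<J_4<J$. We show that confining one interface to a narrow tube costs little, and that two interfaces in the same tube gain more than this cost.

*Transverse fluctuations.* We first prove

$$\tau(x,n)\ge m|n|+c\min\big(x^2/|n|,\,|x|\big), \tag{16}$$

by adapting the Chebyshev polynomial argument of Carne and Varopoulos [12].

On a vertical strip with free sides, the two-point function is $\langle v_0,\mathcal T^jv_x\rangle$. Here $\mathcal T$ is the normalized symmetric transfer matrix and the $v_x$ are unit vectors. This function increases to $G(x,j)$ with the width. By (13), the spectral measure of $v_0$ is supported in $[-e^{-m},e^{-m}]$. For the Chebyshev polynomial $T_k(\lambda)=\sum_jT_{kj}\lambda^j$, the number

$$t_k=\sum_jT_{kj}\,e^{mj}G(x,j)$$

thus satisfies $|t_k|\le1$.

Since $\sum_j|T_{kj}|\le3^k$, (13) also gives $|t_k|\le(3e^m)^ke^{-m|x|}$. This is at most $e^{-m|x|/2}$ when $k\le c_1|x|$, where $c_1=m/(2m+2\ln3)$. Finally, $\lambda^n$ is the average of $T_{|S_n|}(\lambda)$ over a simple random walk $S_n$. Hence

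$$e^{mn}G(x,n)\le e^{-m|x|/2}+2e^{-c_1^2x^2/2n}.$$

Applying this to large multiples of $(x,n)$ gives (16).

*Confinement.* Let $y=(0,2n)$ and $w=\lceil n^{2/3}\rceil$. Let $\mathcal C$ be the event that $0\leftrightarrow y$ inside the tube $\Theta=[-w,w]\times[-w,2n+w]$. We claim that for large $n$

$$\phi(\mathcal C)\ge e^{-2mn-CL}. \tag{17}$$

The argument is a simple form of the coarse graining used in [13].

A path from $0$ to a point of $\partial\Lambda_{2n+L}$ leaves the two boxes of radius $n$ centered at its ends. By (12), $\theta_{2n+L}\le Cn\,\theta_n^2$. So $\delta(n)=-\ln\theta_n-mn$, which is $o(n)$, obeys $\delta(2n+L)\ge2\delta(n)-CL$. Iterate this $j$ times, divide by $2^j$ and let $j\to\infty$. The left side tends to zero, which leaves $\delta(n)\le CL$. Some $z$ on the top side of $\Lambda_n$ has $G(z)\ge\theta_n/8n$. By FKG and reflection symmetry,

$$G(y)\ge G(z)^2\ge e^{-2mn-CL}.$$

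If $0\leftrightarrow y$ but $\mathcal C$ fails, then $0$, $y$ and some $z\in\partial\Theta$ lie in one cluster. Take the three mutually tangent $\tau$-balls centered at these points. Their radii add up to $\frac12[\tau(y)+\tau(z)+\tau(y-z)]$, which by (16) is at least $2mn+cw^2/n$. Reduce each radius by $CL$, discarding a ball if its radius becomes negative, so that the balls are at distance at least $L$.

The cluster must leave each ball from its center. For radius $\varrho$ this has probability at most $Cne^{-\varrho}$, by (13). Using (12) and summing over $z$, the total probability is at most $\exp(-2mn-cn^{1/3}+CL)$. This is negligible compared with $G(y)$, and (17) follows.

*Attraction.* For $J_4>0$ the matrix $\pi$ is positive definite, and so are its tensor powers. By (10), $(f,g)\mapsto\phi[f(\omega)g(\omega')]$ is then a positive semidefinite bilinear form. Let $N$ and $N'$ count the open edges of $\omega$ and $\omega'$ in $\Theta$. For $t>0$, the Schwarz and Jensen inequalities give

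$$\phi(\mathcal C\cap\mathcal C')\;\phi\big(e^{t(N+N')}\big)\ \ge\ \phi\big(1_{\mathcal C}\,e^{tN'}\big)^2\ \ge\ \phi(\mathcal C)^2\,e^{2t\,\phi(N'|\mathcal C)}. \tag{18}$$

This step is related to the change of measure arguments used for polymers in a random medium [14].

We now bound $\phi(N'|\mathcal C)$ from below, working in a large box and passing to the limit. Given $\omega$, the layer $\omega'$ is an Ising random cluster model. Its edge weight is $u_0=\pi_{01}/\pi_{00}$ where $\omega_e=0$, and $u_1=\pi_{11}/\pi_{10}>u_0$ where $\omega_e=1$.

An edge of weight $u$ is open with probability $u\beta/(1+u\beta)$, where $\beta\in[\frac12,1]$ does not depend on $u$. Opening $e$ in $\omega$ therefore raises the probability of $\omega'_e=1$ by at least some $c_0>0$. By monotonicity it lowers that of no other edge. So $\phi(N'|\omega)-c_0N$ is increasing in $\omega$.

Following [15], let $d(\omega)$ be the least number of edges that must be opened to realize $\mathcal C$. Then $N+d$ is increasing, and hence so is $\phi(N'|\omega)+c_0d$. Since $d=0$ on $\mathcal C$, FKG gives $\phi(N'|\mathcal C)\ge\phi(N')+c_0\phi(d)$.

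Cut the tube between $0$ and $y$ into slabs of height $L$. Each slab is crossed vertically with probability at most $Cw\theta_L\le\frac12$, and each uncrossed slab contributes at least one to $d$. Therefore

$$\phi(N'|\mathcal C)\ge\phi(N)+cn/L. \tag{19}$$

To bound the exponential moment in (18), tile $\Theta$ with $L\times L$ blocks. Divide them into four classes, so that blocks in a class are at distance of order $L$. By (12), the joint law of a class is at most twice the product of its marginals. Hölder's inequality over the classes and Hoeffding's inequality for each block then give

$$\ln\phi\big(e^{t(N+N')}\big)\le2t\,\phi(N)+Ct^2L^2nw+C. \tag{20}$$

Insert (17), (19) and (20) into (18), and choose $t$ to be a small multiple of $1/(L^3w)$. We obtain

$$\ln\phi(\mathcal C\cap\mathcal C')\ge-4mn-CL+c\,n^{1/3}/L^4 .$$

For large $n$ this exceeds $-4mn$. Fix such an $n$. The third bound in (14), with $l=2n$, gives $\Sigma_{12}<2m=2\Sigma_1$, which proves (3).

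## 5. Binding energy near the transition

Fix $J>J_c$ and let $U=J_4>0$ be small. In this section constants depend only on $J$. We remove vacuum fluctuations by writing states as exponentials, as in [16], and reduce the transfer matrix to a one-dimensional bound state problem.

It is convenient to sum (9) over the horizontal position $x$ of one endpoint. Call the results $z_1(R)$ and $z_{12}(R)$. They still decay with rates $\Sigma_1$ and $\Sigma_{12}$. Indeed, by the Griffiths inequalities each term is at most the square root of (9) at height $2R$, and also at most $e^{-m|x|}$.

*Fermions.* The dual transfer matrix is $T=E^{1/2}DE^{1/2}$, with

$$E=e^{\sum_x[J(X_x+X'_x)+UX_xX'_x]},\qquad D=e^{\sum_x[K(Y_x+Y'_x)+VY_xY'_x]}. \tag{21}$$

Here $X_x$ flips $\mu_x$ and $Y_x=\mu_x\mu_{x+1}$. The free boundary is the state $|B\rangle$ with all $X=X'=1$.

After the Jordan–Wigner transformation, $X_x$ and $Y_x$ are bilinear in fermions. Moreover $\mu_x|B\rangle=\alpha_x|B\rangle$, with $\alpha_x$ linear in fermions. At $U=0$ we have two species of free particles [17], with energies

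$$\cosh\varepsilon(k)=\cosh m_0+1-\cos k,\qquad m_0=2J+\ln\tanh J,\qquad \sinh m_0=\cosh2J-\coth2J. \tag{22}$$

For $J>J_c$ the Bogoliubov transformation has real, exponentially decaying kernels. It is trivial at $k=0$, where the occupation number enters $\sum X_x$ with coefficient $-2$ and $\sum Y_x$ with coefficient $+2$.

We write states as polynomials in the creation operators $\xi_x,\xi'_x$ of these particles. Then $|B\rangle\propto e^{S_0}$, where $S_0$ is quadratic with an exponentially decaying kernel. The free transfer matrix $\Gamma$ convolves each variable with the Fourier transform $p_0$ of $e^{-\varepsilon}$. We have $p_0\ge0$, because $e^{-\varepsilon}$ is a series in $1/\cosh\varepsilon$ with positive coefficients, and $1/\cosh\varepsilon$ has positive Fourier coefficients. Also $\sum p_0=e^{-m_0}$.

Moving the Gaussian factors in (21) to the left gives $T\propto\Gamma e^{W_3}e^{W_2}e^{W_1}$. The $W_j$ have degree at most four and are even in each species. Their kernels decay exponentially and are $O(U)$.

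All operations below are first performed on a ring, with bounds uniform in its length, which is sent to infinity at fixed $R$. The Jordan–Wigner boundary term only changes the signs of walls winding around the ring, and their weight vanishes in this limit.

For a translation invariant $S=\sum_IS_I\xi^I$ without constant term, set

$$\|S\|_\kappa=\sum_{I\ \mathrm{mod\ translations}}|I|\,|S_I|\,h^{|I|}e^{\kappa\,\mathrm{diam}\,I}. \tag{23}$$

Here $h$ is a large constant fixed in the appendix. We take $\kappa>0$ so small that the above kernels are summable with this weight and $\sum_yp_0(y)e^{\kappa|y|}\le e^{-0.9m_0}$. We also use the norm with $\kappa=0$.

The appendix shows that, on any fixed ball of even $S$ in either norm and for small $U$,

$$Te^S\propto e^{\mathcal R(S)},\qquad\|\mathcal R(S)-\Gamma S\|\le CU, \tag{24}$$

with $\mathcal R$ analytic in $S$ and $U$. This remains true to second order in *spectators*, which are additional Grassmann variables attached to sites and untouched by $T$. Multiplying by spectators allows us to differentiate $\mathcal R$ in odd or localized directions.

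By Cauchy's estimates $\mathcal R$ is a contraction. The sequence $S_{n+1}=\mathcal R(S_n)$ converges to a fixed point $S_*=O(U)$, with $\|S_n-S_*\|_\kappa\le Ce^{-m_0n}$. Let $\mathcal A_n$ and $\mathcal A$ be the derivatives of $\mathcal R$ at $S_n$ and $S_*$. They satisfy $\mathcal A=\Gamma+O(U)$ and $\|\mathcal A_n-\mathcal A\|\le CUe^{-m_0n}$.

Define $f_0$ by $f_0e^{S_0}=\sum_x\alpha_x\alpha'_xe^{S_0}$, and let $f_{n+1}=\mathcal A_nf_n$. Up to a constant factor, $z_{12}(n-1)=\ell_n(f_n)$, where

$$\ell_n(f)=\langle B|\alpha_0\alpha'_0\,fe^{S_n}\rangle\big/\langle B|e^{S_n}\rangle .$$

The same holds for $z_1$ with the primed factors omitted. The appendix also shows that $\ell_n=\ell+O(e^{-m_0n})$ for large $n$, where $\ell$ is a bounded functional.

With $j=1$ or $2$ interfaces, $\|f_n\|_0\le C(e^{-jm_0}+CU)^n$. So, up to a function analytic for $|\zeta|\le e^{(j+1/2)m_0}$, the generating function $\sum_n\zeta^n\ell_n(f_n)$ equals

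$$\ell\big((1-\zeta\mathcal A)^{-1}f(\zeta)\big),\qquad f(\zeta)=f_0+\sum_{n\ge0}\zeta^{n+1}(\mathcal A_n-\mathcal A)f_n=f_0+O(U). \tag{25}$$

The function $f(\zeta)$ is analytic in the same disc. Since $z_1$ and $z_{12}$ are positive, Pringsheim's theorem identifies the first positive singularity of (25) with $e^{\Sigma_1}$ or $e^{\Sigma_{12}}$.

*One interface.* In this sector $\Gamma$ has the simple eigenvalue $e^{-m_0}$ on $\sum_x\xi_x$, and has norm at most $e^{-2.7m_0}$ on terms of higher degree. So $\mathcal A$ has a simple isolated eigenvalue $\lambda=e^{-m_0}+O(U)$. The residue of (25) at $1/\lambda$ is nonzero at $U=0$, and hence for small $U$. Therefore $\lambda=e^{-\Sigma_1}$.

Write the eigenvector as $\sum_xA_x$. Here $A_x$ is $\xi_x$ plus terms of degree at least three, which are $O(U)$ and exponentially localized near $x$. Then

$$\mathcal AA_x=\sum_yp(y-x)A_y+Q_x,\qquad\sum_yp(y)=\lambda,\qquad\sum_xQ_x=0. \tag{26}$$

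In this formula $Q_x$ has degree at least three, and both $p-p_0$ and $Q_x$ are $O(U)$ with exponential weights. The last two identities express the eigenvalue equation.

*Two interfaces.* We now use the norm with $\kappa=0$. For $\psi\in\ell^1(\mathbb Z)$ put

$$\iota\psi=\sum_{x,x'}\psi(x-x')A_xA'_{x'},\qquad|\psi|_*=\|\psi\|_\infty+\|\nabla\psi\|_1 .$$

Every element odd in both species is uniquely $\iota\psi$ plus terms of degree at least four.

Expanding (24) to second order in spectators gives $\mathcal A(A_xA'_{x'})=(\mathcal AA_x)(\mathcal AA'_{x'})+F_{xx'}$. The term $F_{xx'}$ is a second derivative of $\mathcal R$. It is therefore $O(U)$, with exponential weight in the diameter of its support together with $x$ and $x'$. Because $\sum_xQ_x=0$, the terms containing $Q$ involve only differences of $\psi$. Hence

$$\mathcal A\,\iota\psi=\iota(P*\psi)+\mathcal K\psi,\qquad \hat P(k)=\hat p(k)\hat p(-k),\qquad\|\mathcal K\psi\|_0\le CU|\psi|_*. \tag{27}$$

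The bilinear part of $\mathcal K\psi$ comes only from $F$. In $\ell^1$ it equals $Uv\psi+O(U^2\|\psi\|_\infty)$, where the kernel $v(r,r')$ is independent of $U$ and decays exponentially in both arguments.

The sum of the entries of $v$ is $e^{-2m_0}g$, where $gU$ is the first order forward matrix element of $\sum_jW_j$ between two particles at rest. Conjugation by the Gaussian factors does not change the occupation number at $k=0$. So $XX'$ contributes $(-2)^2U$ and $YY'$ contributes $2^2V$. By (8), $V=U/\sinh^22J+O(U^2)$. Thus

$$g=4\big(1+\sinh^{-2}2J\big)=4\coth^22J. \tag{28}$$

We now solve $(1-\zeta\mathcal A)u=f(\zeta)$ for real $\zeta<\lambda^{-2}$. Write $u=\iota\psi+u'$, with $u'$ of degree at least four. On such terms $\mathcal A$ has norm at most $e^{-4m_0}+CU$, and it produces a bilinear part of size $O(U)$. We can thus eliminate $u'$ by a Neumann series. This gives $\|u'\|_0\le CU(1+|\psi|_*)$ and, in $\ell^1$,

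$$\psi-\zeta P*\psi-\zeta Uv\psi+O(U^2|\psi|_*)=\varphi_0+O(U). \tag{29}$$

The error on the left is linear in $\psi$, and $\varphi_0$ is the kernel of $f_0$.

By (22) and (26),

$$\hat P(k)=\lambda^2\big(1-\mathcal Dk^2+O(k^4)\big),\qquad\mathcal D=1/\sinh m_0+O(U).$$

For real $k$, the maximum of $\hat P$ is attained only at $k=0$. Parametrize $\zeta$ by $\zeta\hat P(iq)=1$ with $q>0$ small, so that $-\ln(\zeta\lambda^2)=\mathcal Dq^2+O(q^4)$. Shifting the Fourier contour, the inverse of $1-\zeta P*$ has kernel

$$\mathcal G(r)=\gamma e^{-q|r|}+O(e^{-c|r|}),\qquad\gamma=\frac{1+O(q^2)}{2\mathcal Dq}. \tag{30}$$

Set $\psi=\mathcal G*\chi$ and $e_q(\chi)=\sum_re^{-q|r|}\chi(r)$. Then

$$|\psi|_*\le C\gamma\|\chi\|_1,\qquad\psi(r)=\gamma\,e_q(\chi)+O\big((1+|r|)\|\chi\|_1\big).$$

Take $gU/4\mathcal D\le q\le q_0$, with $q_0$ a small constant. Smaller values of $\zeta$ satisfy $\zeta\|\mathcal A\|<1$ and give no singularity. In this range $U\gamma$ is bounded. The left side of (29) is then $\chi-\zeta U\gamma\,e_q(\chi)\,\bar v$ up to an operator of norm $O(U)$, where $\bar v(r)=\sum_{r'}v(r,r')$.

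This is a rank one perturbation of an operator close to the identity. It is invertible unless a real continuous function $\Delta(q)$ vanishes, and

$$e_q(\chi)=\frac{e_q(\varphi_0)+O(U)}{\Delta(q)},\qquad\Delta(q)=1-\frac{gU}{2\mathcal Dq}\big(1+O(U+q)\big). \tag{31}$$

The function $\Delta$ changes sign in the range considered, and all its zeros have the form $gU/2\mathcal D+O(U^2)$. Let $q_b$ be the largest zero.

It remains to check that this zero is a singularity of (25). As shown in the appendix,

$$\ell(\iota\psi)=\sum_rl_0(r)\psi(r)+O(U\|\psi\|_\infty),$$

where $l_0$ is the free kernel and decays exponentially. Since the Bogoliubov transformation is trivial at $k=0$, we have $|\sum l_0|=|\sum\varphi_0|=1$. Hence $|e_q(\chi)|\to\infty$ as $q\downarrow q_b$. Also $\|\chi\|_1\le C(1+|e_q(\chi)|)$, so that

$$\ell(u)=e_q(\chi)\Big[\gamma\sum_r l_0(r)+O(1)\Big]+O(1).$$

This diverges, because $\gamma$ is of order $1/U$. We conclude that

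$$2\Sigma_1-\Sigma_{12}=\mathcal Dq_b^2+O(q_b^4)=\tfrac14g^2\sinh m_0\;U^2+O(U^3).$$

With (22) and (28), this is (5).

We can compare (5) with [2], where the tension is $2m\sin(\xi/2)$ and the sine-Gordon parameter is $\xi=\pi-8J_4+O(J_4^2)$. The binding energy predicted there is $16mJ_4^2$ at leading order. As $J\to J_c$ we have $\coth^22J\to2$ and $\sinh m_0\sim m_0$, and the amplitude in (5) becomes $16m_0$, in agreement. In the opposite limit of low temperature it behaves as $2e^{2J}$.

## 6. Conclusion

We have shown that the bulk wetting transition of the Ashkin–Teller model, known so far from field theory, is a property of the lattice model. For every $J>J_c$ it takes place at $J_4=0$, where $2\Sigma_1-\Sigma_{12}$ departs from zero quadratically with an explicit amplitude. Its location is fixed by the sign of the determinant of the bond matrix (10). A negative determinant anticorrelates the two interfaces. A positive one makes (18) available, and the attraction then overcomes their transverse fluctuations.

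Some questions remain open. For $J_4<0$, between the line $J+J_4=J_c$ and the self-dual line, we proved (15) unconditionally but Antonov's rule only under (11). The remainder in (5) is not controlled uniformly as $J\to J_c$. We also considered only interfaces along an axis, and characterized wetting through the tensions. Deriving the magnetization profiles of [2] for this lattice model would require a geometric analysis like that of [5].

## Appendix

This appendix proves (12), (24) and the properties of $\ell$.

*Mixing.* We first show that the two extremal boundary conditions on $\Lambda_n$ change the probability that a central edge is open by at most $Ce^{-cn}$. This probability is a fixed linear combination of $1$, $\langle s\rangle$, $\langle s'\rangle$ and $\langle ss'\rangle$.

For $J_4\le0$ the extremal conditions are exchanged by $\mu\leftrightarrow\mu'$. It suffices to bound $\langle s-s'\rangle=\langle\mu_i\mu_j(1-\rho_i\rho_j)\rangle$ under the maximal one. Given $\rho$, the spin $\mu$ is an Ising model with coupling $2K$ on bonds where $\rho$ is constant and zero on the others. If $\rho_i\ne\rho_j$, then $\mu_i$ and $\mu_j$ are conditionally independent, with nonnegative means. Hence $0\le\langle s-s'\rangle\le2\langle\mu_i\rangle\le CM_{n-1}$.

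For $J_4>0$, duality turns the extremal conditions into free and $++$ boundary conditions for (1). It turns the bond observables into linear combinations of bond observables. Take free boundaries and condition on $\sigma_1\sigma_2$. Then $\sigma_1$ is an Ising model with couplings $2J$ or $0$. Let $\eta$ be its random cluster configuration, a representation used in [18]. Both spins are constant on the clusters of $\eta$.

Reversing both spins across a cut from a face to the boundary multiplies the partition function by the probability that no circuit of $\eta$ surrounds that face. This ratio is the dual average $\langle\rho\rangle$ with $++$ boundary, which is at most $\langle\mu\rangle$. So, by (11), a circuit surrounds the central bond except with probability $Ce^{-cn}$.

Inside the outermost such circuit we have the model (1) with constant boundary spins. By the Griffiths inequalities, its three bond correlations are at least those of the whole box with $++$ boundary. These in turn are at least the free ones. The two boundary conditions therefore differ by at most $Ce^{-cn}$.

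Monotone coupling now gives uniqueness. It also shows that conditioning at distance $L$ changes the law of a set $F$ of edges by at most $C|F|e^{-cL}$ in total variation.

The passage to ratios is due to Alexander [19], and we include the short argument. Let $F$ consist of the edges at distance between $L/3$ and $2L/3$ from $E$. Call a configuration $\chi$ on $F$ good if neither layer crosses $F$. Given a good $\chi$, the two sides of $F$ are independent.

Condition on a configuration $\beta$ on $E$, or on a configuration $\zeta$ at distance $L$ from $E$, or on both. In all cases the laws of $\chi$ are within $\epsilon=C|E|e^{-cL}$ of each other, and by (11) $\chi$ is good with probability at least $1-\epsilon$. For two distant configurations $\zeta,\zeta'$ put

$$u(\chi)=1_{\rm good}(\chi)\,\min\{1,\ \phi(\chi|\zeta)/\phi(\chi|\zeta')\}.$$

Then $\phi(u|\zeta')\ge1-2\epsilon$, and so $\phi(u|\beta,\zeta')\ge1-3\epsilon$. Therefore

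$$\phi(\beta|\zeta)\ge\sum_\chi u(\chi)\,\phi(\chi|\zeta')\,\phi(\beta|\chi,\zeta')=\phi(\beta|\zeta')\,\phi(u|\beta,\zeta')\ge(1-3\epsilon)\,\phi(\beta|\zeta'),$$

which gives (12).

*The map $\mathcal R$.* Let $W=\sum W_{II'}\xi^I\partial^{I'}$ be translation invariant, even, normal ordered and of degree at most four. Set

$$|W|=\sum_{\rm mod\ translations}|W_{II'}|\,h^{|I|-|I'|}e^{\kappa\,\mathrm{diam}(I\cup I')}.$$

We have $e^{tW}e^{S}=e^{c(t)+S(t)}$ provided that

$$\dot c+\dot S=e^{-S(t)}We^{S(t)} .$$

The right side is a sum of terms $W_{II'}\xi^I\prod_\beta\partial^\beta S$, taken over partitions of $I'$ into blocks $\beta$. Each monomial of $S$ involved must contain a given point. Its weighted sum is thus bounded by $h^{-|\beta|}\|S\|$, thanks to the factor $|I|$ in (23). Diameters are subadditive, since all these monomials meet $I'$.

The factor $|I|$ for the resulting monomial is absorbed by lowering $h$ to $h'$, because $n(h'/h)^n\le h/(h-h')$. Displaying $h$ in the norm, the non-constant part $\Phi$ of the right side obeys

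$$\|\Phi(S)\|_{h'}\le C|W|\,\frac{h}{h-h'}\,(1+\|S\|_h)^4. \tag{32}$$

The constant part per site obeys the same bound. Cauchy's estimate gives the corresponding Lipschitz bound.

These are the hypotheses of the abstract Cauchy–Kovalevskaya theorem [20]. For a fixed ball, a fixed ratio $h'/h<1$ and small $|W|$, it gives a solution up to $t=1$. The solution is analytic in the data and satisfies $\|S(1)-S\|_{h'}\le C|W|$.

Apply this to $W_1,W_2,W_3$ in turn, lowering $h$ by a total factor $e^{-m_0/2}$. The operator $\Gamma$ gains at least $e^{-0.9m_0}$ per variable and so restores $h$. This proves (24). Spectators gain nothing from $\Gamma$, but there are at most two of them, so they only change $C$.

Finally, $\langle B|$ is proportional to the vacuum covector times $e^{W_B}$, where $W_B$ is quadratic in derivatives. Thus $|W_B|=O(h^{-2})$. We fix $h$ so large that its flow exists up to $t=1$ on the unit ball. Before it, apply the flow of $\epsilon\sum_x\alpha_x\alpha'_x$ with $\epsilon$ small. For one interface, $\alpha'_x$ is replaced by a spectator. Then

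$$\ln\langle B|e^{\epsilon\sum_x\alpha_x\alpha'_x}e^S\rangle$$

is, per site, a bounded analytic function of $\epsilon$ and $S$, for $\|S\|<\frac12$.

Its mixed derivative in $\epsilon$ and in the direction $f$, taken at $\epsilon=0$ and $S=S_n$, is $\ell_n(f)$. Disconnected terms vanish by the two spin reversal symmetries. Analyticity gives $\ell_n=\ell+O(e^{-m_0n})$.

Adding spectators coupled to $A_x$ and $A'_{x'}$ shows that the kernel of $\psi\mapsto\ell(\iota\psi)$ is summable with exponential weight and analytic in $S_*$ and $A$. It therefore differs from $l_0$ by $O(U)$ in $\ell^1$, as used in section 5.
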